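\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Met}{\mathsf{Met}}
\newcommand{\Ban}{\mathsf{Ban}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\Baire}{\mathsf{Baire}}
\newcommand{\Inj}{\mathsf{Inj}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\defn}{\textbf}

\title{Baire category admits no finitary metric imaginaries}
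\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the powers of the Cohen algebra form a totally categorical accessible category with directed colimits, on which every directed-colimit-preserving functor to complete metric spaces is essentially constant.
Thus continuous logic cannot describe this category in any signature.
A similar example exists when metric spaces are replaced by any other accessible category.
We also determine exactly when the monomorphisms of a Boolean Grothendieck topos admit a faithful such functor to sets, to Hilbert spaces, or to metric spaces: the subobject algebras must be atomic, products of measure algebras, or products of Maharam algebras, respectively.
The same method recovers the theorem of Chen--Trindade on discrete imaginaries of Hilbert spaces, and answers their question about metric spaces and Banach spaces.
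\end{abstract}

\section{Introduction}

Continuous logic (see \cite{BBHU}) extends model theory to analysis by building structures on complete metric spaces instead of sets.
One may ask whether this change of foundation is necessary, and whether it is sufficient.
Both questions are only interesting if all signatures are allowed, since a class that is not axiomatizable in its usual presentation may be axiomatizable in another.

A signature can be eliminated as follows.
Call a functor \defn{finitary} if it preserves directed colimits, and call a category \defn{finitely concrete over $\V$} if it has a faithful finitary functor to $\V$.
Elementary classes and abstract elementary classes are finitely concrete over $\Set$, because the colimit of a directed system is its union.
Classes of models of continuous theories, and more generally metric abstract elementary classes \cite{HH,LR}, are finitely concrete over the category $\Met$ of complete metric spaces, because the colimit is the completion of the union.
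Following \cite{CT}, we think of any finitary functor to $\Set$ as a discrete imaginary sort; likewise, a finitary functor to $\Met$ is a \defn{finitary metric imaginary}.

The question of necessity is well understood.
Developing an idea of Henry \cite{Hen}, Lieberman--Rosick\'y--Vasey \cite{LRV} showed that Hilbert spaces, Banach spaces and commutative $C^*$-algebras are not finitely concrete over $\Set$; see \cite{Abb} for a direct proof in the last case.
For Hilbert spaces this was sharpened in \cite{CT}, where \defn{essentially constant} means naturally isomorphic to a constant functor:

\begin{theorem}[Chen--Trindade]
\label{thm:ct}
Every finitary functor from the category of infinite-dimensional Hilbert spaces and linear isometries to $\Set$ is essentially constant.
\end{theorem}

All of these examples are finitely concrete over $\Met$, so they say nothing about sufficiency.
Our first main result is that continuous logic can fail as completely as discrete logic does in Theorem~\ref{thm:ct}.
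The \defn{Cohen algebra} is the complete Boolean algebra of Borel sets of reals modulo meager sets.
Let $\Baire$ be the category whose objects are its nontrivial powers, and whose morphisms are the isomorphisms onto principal ideals.
Like the category in Theorem~\ref{thm:ct}, it is accessible, has directed colimits, consists of monomorphisms, and has exactly one object of each infinite size.

\begin{theorem}[Theorem~\ref{thm:constant}(a)]
\label{thm:intro-baire}
Every finitary functor $\Baire \to \Met$ is essentially constant.
\end{theorem}

One might hope to repair this by a further change of foundation, say to quantale-valued spaces, ordered structures, or sheaves.
No accessible choice works:

\begin{theorem}[Theorem~\ref{thm:constant}(b)]
\label{thm:intro-base}
For every accessible category $\V$, there is an accessible category $\K$ with directed colimits, consisting of monomorphisms and having exactly one object of each sufficiently large size, such that every finitary functor $\K \to \V$ is essentially constant.
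\end{theorem}

Accessible categories with directed colimits were proposed in \cite{BR} as a setting for classification theory.
Theorem~\ref{thm:intro-base} shows that even the categorical ones cannot all be presented as structures over a single accessible base, with directed colimits computed in that base.

Our second main result says exactly which base is needed, for a large class of categories.

\begin{theorem}[Theorem~\ref{thm:topos}]
\label{thm:intro-topos}
Let $\E$ be a Boolean Grothendieck topos, and $\E_m$ its category of monomorphisms.
Then $\E_m$ is finitely concrete
\begin{enumerate}
\item[(a)] over sets iff every subobject algebra in $\E$ is atomic;
\item[(b)] over Hilbert spaces iff every subobject algebra is a product of measure algebras;
\item[(c)] over metric spaces iff every subobject algebra is a product of Maharam algebras;
\item[(d)] over the sheaves on a complete Boolean algebra $C$ iff every nontrivial subobject algebra has a complete homomorphism to a nontrivial principal ideal of $C$.
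\end{enumerate}
\end{theorem}

In particular, the question whether Hilbert imaginaries are as powerful as metric ones for Boolean-valued sets is Maharam's problem \cite{Mah}, solved negatively by Talagrand \cite{Tal}.
By (d), the comparison of bases contains the usual comparison of forcing notions; see Corollary~\ref{cor:hierarchy}.

The proofs share one idea.
We define what it means for two morphisms to be \emph{homotopic along a complete Boolean algebra $L$}, and show that a finitary functor which distinguishes them produces an atom, a measure, a submeasure, or a generic filter for $L$, according to its codomain.
The submeasure is a quantitative form of the supports used in \cite{Hen,LRV,CT}.
The homotopies are modeled on mixing in Boolean-valued models, and the principle that continuity forces homotopy invariance goes back, in topology, to Keesee \cite{Kee}.

Section~\ref{sec:other} applies this idea elsewhere.
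It gives a short proof of Theorem~\ref{thm:ct} without cardinal arithmetic, as well as the following.

\begin{corollary}[Corollaries~\ref{cor:inj} and~\ref{cor:orders}]
Every finitary functor to $\Met$ from the category of nonzero nonsingular injective modules over a free algebra $k\langle x,y\rangle$ and embeddings is essentially constant.
The categories of $\sigma$-complete Boolean algebras, $\omega$-complete posets, and directed-complete posets are not finitely concrete over $\Met$.
\end{corollary}

Chen and Trindade ask at the end of \cite{CT} whether Theorem~\ref{thm:ct} holds for non-locally compact metric spaces or Banach spaces.
It does not (Example~\ref{ex:nonconstant}), but there is a substitute:

\begin{corollary}[Corollary~\ref{cor:metban}]
Every finitary set-valued functor on complete metric spaces of diameter $\le 1$, or on Banach spaces, with isometric embeddings, is essentially constant on the finitely injective spaces.
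\end{corollary}

\section{Preliminaries}

See \cite{AR} for accessible categories, \cite{Joh} for toposes, and \cite{Fre} for Boolean algebras.
An object has \defn{size} $\mu$ if $\mu^+$ is the least regular cardinal for which it is presentable.
We count objects up to isomorphism.

We write $\Met$ for the category of complete metric spaces of diameter $\le 1$ and $1$-Lipschitz maps, and $\Hilb$ for the category of real or complex Hilbert spaces and linear contractions.
In both, a directed colimit is formed by giving the colimit of sets the infimum pseudometric and taking the separated completion.
So the images of the colimit injections have dense union; and a directed cocone of isometric embeddings with dense union is a colimit.
The bound on diameters is harmless, since replacing $d$ by $\min(d,1)$ is faithful and finitary.
This gives a faithful finitary functor $\Hilb \to \Met$; the $\{0,1\}$-valued metric gives another, $\Set \to \Met$.

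Let $L$ be a complete Boolean algebra.
We write $L^+ := L \setminus \{0\}$, $L|a$ for the principal ideal below $a$, and $\sd$ for symmetric difference.
The notation $b_i \downarrow 0$ means that $(b_i)$ is downward directed with meet $0$.
A \defn{submeasure} is a monotone function $\nu : L \to [0,\infty)$ with $\nu(0) = 0$ and $\nu(a \vee b) \le \nu(a) + \nu(b)$.
It is a \defn{measure} if it is additive on disjoint pairs, and \defn{continuous} if $b_i \downarrow 0$ implies $\nu(b_i) \to 0$.
We call $L$ a \defn{Maharam algebra} (\defn{measure algebra}) if it has a continuous submeasure (measure) which is positive on $L^+$.

A continuous submeasure $\nu$ preserves directed joins, since $\nu(a) \le \nu(a_i) + \nu(a \wedge \neg a_i)$.
Hence it is countably subadditive, and has a largest null element, whose complement is its \defn{support}.
By taking a maximal disjoint family of supports, we see that $L$ is a product of Maharam (measure) algebras iff $L|a$ has a nonzero continuous submeasure (measure) for every $a \in L^+$.

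The following is classical.

\begin{lemma}
\label{lem:vanish}
Let $\nu$ be a continuous submeasure on an atomless complete Boolean algebra $L$.
If $\nu$ is $\{0,1\}$-valued, or if $L^+$ has a countable dense subset, then $\nu = 0$.
\end{lemma}
\begin{proof}
Below any $a \in L^+$ there is an infinite disjoint sequence in $L^+$, and the joins of its tails decrease to $0$.
So below $a$ there are nonzero elements of arbitrarily small submeasure.
In the first case, the null elements are therefore dense, and the largest one is $1$.
In the second, enumerate a dense set as $(p_n)_{n \ge 1}$ and choose $0 \ne q_n \le p_n$ with $\nu(q_n) < \varepsilon 2^{-n}$.
Then $\bigvee_n q_n = 1$, so $\nu(1) \le \varepsilon$.
\end{proof}

For an infinite cardinal $\kappa$, let $\Col_\kappa$ be the algebra of regular open subsets of $\kappa^\omega$, with $\kappa$ discrete.
Thus $\Col_\omega$ is the Cohen algebra.
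Partitioning by the first coordinate gives $\Col_\kappa \cong \Col_\kappa^\kappa$, whence $\Col_\kappa \cong \Col_\kappa^J$ for $1 \le |J| \le \kappa$.
Each nonzero $a$ is the join of at most $\kappa$ disjoint cylinders, so $\Col_\kappa|a \cong \Col_\kappa$.

\section{Boolean homotopies}

\subsection{Supports as submeasures}

\begin{definition}
\label{def:homotopy}
Let $L$ be a nontrivial complete Boolean algebra and $f, g : A \rightrightarrows B$ be morphisms in a category $\K$.
An \defn{$L$-homotopy} from $f$ to $g$ consists of a functor $L^+ \to \K$, $a \mapsto A_a$, with $A_1 = A$, and morphisms $f_s : A \to B$ for $s \in L$, with $f_0 = f$ and $f_1 = g$.
Writing $j_a : A_a \to A$ for the image of $a \le 1$, we require:
\begin{enumerate}
\item[(H1)] if $D \subseteq L^+$ is directed with join $1$, then $(j_a)_{a \in D}$ is a colimit cocone;
\item[(H2)] if $s \wedge a = t \wedge a$, then $f_s j_a = f_t j_a$.
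\end{enumerate}
The homotopy is \defn{symmetric} if $f_s = \sigma_s f$ for some action $\sigma$ of the group $(L, \sd)$ on $B$.
\end{definition}

One should picture $A$ as spread out over $L$, and $f_s$ as the map which follows $g$ on $s$ and $f$ elsewhere.
Instead of asking whether an element is supported away from $b$, we measure how much it can be moved by changes made on $b$.

\begin{lemma}
\label{lem:support}
Given an $L$-homotopy, a finitary functor $U : \K \to \Met$, and $x \in UA$, the function
\[
\nu_x(b) := \sup \bigl\{ d(Uf_s(x), Uf_t(x)) \bigm| s \sd t \le b \bigr\}
\]
is a continuous submeasure on $L$, with $d(Uf(x), Ug(x)) \le \nu_x(1)$.
\end{lemma}
\begin{proof}
Only subadditivity and continuity need proof.
If $s \sd t \le b \vee b'$, then $u := (t \wedge b) \vee (s \wedge \neg b)$ satisfies $s \sd u \le b$ and $u \sd t \le b'$.
So subadditivity follows from the triangle inequality.

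Let $b_i \downarrow 0$ and $\varepsilon > 0$.
The nonzero elements $\neg b_i$ form a directed set with join $1$.
By (H1), there are $a = \neg b_i$ and $y \in UA_a$ with $d(x, Uj_a(y)) < \varepsilon$.
If $s \sd t \le b_i$, then $Uf_s$ and $Uf_t$ agree on $Uj_a(y)$ by (H2).
As they are $1$-Lipschitz, $\nu_x(b_i) \le 2\varepsilon$.
\end{proof}

\subsection{$U$ is homotopy invariant}

For a complete Boolean algebra $C$, let $\Sh(C)$ be the topos of sheaves on $C$, i.e., of $C$-valued sets.

\begin{theorem}
\label{thm:invariance}
Let $f, g$ be $L$-homotopic in $\K$, and let $U : \K \to \V$ be finitary with $Uf \ne Ug$.
\begin{enumerate}
\item[(a)] If $\V = \Set$, then $L$ has an atom.
\item[(b)] If $\V = \Hilb$ and the homotopy is symmetric, then $L$ has a nonzero continuous measure.
\item[(c)] If $\V = \Met$, then $L$ has a nonzero continuous submeasure.
\item[(d)] If $\V = \Sh(C)$, then there is a complete Boolean homomorphism $L \to C|c$ for some $c \in C^+$.
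\item[(e)] If $\V$ is $\lambda$-accessible, then $L \not\cong \Col_{\lambda^+}$.
\end{enumerate}
\end{theorem}

Part (b) comes down to the absence of unitary representations of $L^0$ groups over pathological submeasures, a phenomenon due to Herer--Christensen \cite{HC} and proved for arbitrary coefficient groups by Schneider--Solecki \cite{SS}.
We include a direct argument for the case we need.

\begin{proof}
Part (c) is Lemma~\ref{lem:support}.
In (a), the submeasure $\nu_x$ is $\{0,1\}$-valued, so Lemma~\ref{lem:vanish} applies.

(b)
The operators $\pi(s) := U\sigma_s$ are commuting contractive involutions, hence self-adjoint unitaries.
Choose $x$ with $Uf(x) \ne Ug(x)$ and put $y := Uf(x)$, so that $\pi(1)y \ne y$.
Let $P_b$ be the orthogonal projection onto the vectors fixed by all $\pi(s)$ with $s \le b$.
These projections commute with every $\pi(t)$, hence with each other, and $P_b P_{b'} = P_{b \vee b'}$.
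Moreover $P_b + P_{b'} - P_b P_{b'} \le P_{b \wedge b'}$, as the left side projects onto the sum of the two ranges.
Therefore
\[
\gamma(b) := \|y - P_b y\|^2 = \langle (1 - P_b) y, y \rangle
\]
is monotone, with $\gamma(0) = 0$, $\gamma(1) > 0$, and
\begin{equation}
\label{eq:submodular}
\gamma(b \vee b') + \gamma(b \wedge b') \le \gamma(b) + \gamma(b').
\end{equation}
The vector $P_b y$ is the element of least norm in the closed convex hull of $\{\pi(s) y \mid s \le b\}$.
Hence $\gamma(b)^{1/2} \le \sup_{s \le b} \|y - \pi(s) y\|$, and Lemma~\ref{lem:support} shows that $\gamma$ is continuous.

It remains to find a measure $\mu \le \gamma$ with $\mu(1) = \gamma(1)$, which is a standard consequence of \eqref{eq:submodular} (cf.\ \cite{Kel}).
By compactness of $\prod_b [0, \gamma(b)]$, it suffices to do so on a finite subalgebra.
Let its atoms be $e_1, \dotsc, e_n$, put $b_k := e_1 \vee \dotsb \vee e_k$ with $b_0 := 0$, and define $\mu(e_k) := \gamma(b_k) - \gamma(b_{k-1})$.
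If $e_k \le b$, then \eqref{eq:submodular} for $b \wedge b_k$ and $b_{k-1}$ gives $\mu(e_k) \le \gamma(b \wedge b_k) - \gamma(b \wedge b_{k-1})$.
Summing yields $\mu(b) \le \gamma(b)$.

(d)
Choose a section $x$ of $UA$, over $c_0 \in C$ say, with $Uf(x) \ne Ug(x)$.
For sections $y, z$ over $c_0$, let $[y \ne z]$ be the complement in $c_0$ of the largest element on which they agree.
Put
\[
\chi(b) := \bigvee \bigl\{ [Uf_s(x) \ne Uf_t(x)] \bigm| s \sd t \le b \bigr\},
\qquad c := \chi(1) \ne 0.
\]
As in Lemma~\ref{lem:support}, $\chi : L \to C$ preserves finite joins.
If $b_i \downarrow 0$, then by (H1), $c_0$ is a join of elements on each of which $x$ lifts to some $UA_{\neg b_i}$.
Such an element is disjoint from $\chi(b_i)$ by (H2).
Thus $\chi(b_i) \downarrow 0$.

Consider the maps $\phi \le \chi$ which preserve finite joins and have $\phi(1) = c$.
They are closed under pointwise meets of nonempty chains, so there is a minimal one, $\phi$.
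For $b \in L$, the map
\[
a \longmapsto \phi(a \wedge b) \vee (\phi(a) \wedge \neg\phi(b))
\]
is another such map below $\phi$, hence equals $\phi$.
Taking $a = \neg b$ gives $\phi(\neg b) \le \neg\phi(b)$.
So $\phi : L \to C|c$ is a Boolean homomorphism.
It is complete because $b_i \downarrow 0$ implies $\phi(b_i) \downarrow 0$.

(e)
Suppose $L = \Col_{\lambda^+}$.
For each $\eta < \lambda^+$ fix an injection $\rho(-,\eta) : \eta \to \lambda$, and put $\rho(\eta,\xi) := \rho(\xi,\eta)$ for $\xi < \eta$.
For $\xi < \lambda^+$ and $\beta < \lambda$, let $O_{\xi,\beta}$ be the nonempty open set of sequences in which $\xi$ occurs, and every entry $\eta$ before its first occurrence has $\rho(\xi,\eta) < \beta$.
Let $a_{\xi,\beta} \in L^+$ be the interior of its closure.
For fixed $\xi$, the sets $O_{\xi,\beta}$ increase with $\beta$ and have dense union, so $\bigvee_\beta a_{\xi,\beta} = 1$.
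Since one of two entries must occur first,
\begin{equation}
\label{eq:disjoint}
\xi \ne \eta \text{ and } \rho(\xi,\eta) \ge \beta \quad\Longrightarrow\quad a_{\xi,\beta} \wedge a_{\eta,\beta} = 0.
\end{equation}

Choose a $\lambda$-presentable $P$ and $x : P \to UA$ with $Uf \circ x \ne Ug \circ x$.
The chain $(a_{\xi,\beta})_{\beta<\lambda}$ is $\lambda$-directed, so by (H1), $x$ factors through $Uj_{a_{\xi,\beta(\xi)}}$ for some $\beta(\xi) < \lambda$.
There is a set $W$ of cardinality $\lambda^+$ on which $\beta(\xi)$ has a constant value $\beta$.
Take $\eta \in W$ with $|W \cap \eta| = \lambda$.
By injectivity of $\rho(-,\eta)$, some $\xi \in W \cap \eta$ has $\rho(\xi,\eta) \ge \beta$.
By \eqref{eq:disjoint}, $x$ thus factors through both $Uj_a$ and $Uj_{a'}$ for two disjoint elements $a, a'$.
But (H2) gives $f_0 j_a = f_{a'} j_a$ and $f_{a'} j_{a'} = f_1 j_{a'}$.
Hence $Uf \circ x = Uf_{a'} \circ x = Ug \circ x$, a contradiction.
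\end{proof}

\subsection{$U$ is essentially constant}

Let $\Baire_\kappa$ be the category of Boolean algebras isomorphic to $\Col_\kappa^I$ for some $I \ne \emptyset$, where a morphism $A \to B$ is an isomorphism of $A$ onto a principal ideal of $B$.
Thus $\Baire = \Baire_\omega$.
Every nonzero principal ideal of an object is again an object.
We write $\oplus$ for the product of Boolean algebras, which corresponds to the disjoint union of spaces; every morphism is then the inclusion of a summand.

\begin{proposition}
\label{prop:baire}
$\Baire_\kappa$ has directed colimits, and a directed cocone is a colimit iff the images of the top elements have join $1$.
The category is $\kappa^+$-accessible, and has exactly one object of each size $\mu \ge \kappa$.
\end{proposition}
\begin{proof}
Given a directed diagram $(A_i)$, let $A$ be the inverse limit of the projections $A_j \to A_i$ onto principal ideals.
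This is a complete Boolean algebra containing each $A_i$ as a principal ideal, and the tops of these ideals have join $1$.
A maximal antichain of elements $a$ with $A|a \cong \Col_\kappa$ shows that $A \in \Baire_\kappa$.
A cocone $u_i : A_i \to B$ induces the isomorphism $(a_i)_i \mapsto \bigvee_i u_i(a_i)$ of $A$ onto $B|\bigvee_i u_i(1)$.
This is the unique factorization, since morphisms preserve joins.
The first assertion follows.

Every object is isomorphic to $\Col_\kappa^\mu$ for some $\mu \ge \kappa$.
Antichains in this algebra have cardinality at most $\mu$, so every family with join $1$ has such a subfamily of cardinality at most $\mu$.
Hence it is $\mu^+$-presentable.
For infinite regular $\theta$, it is the $\theta$-directed colimit of the summands $\Col_\kappa^J$ with $1 \le |J| < \theta$.
If $\theta \le \mu$, the identity factors through none of these, so the size is exactly $\mu$.
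Taking $\theta = \kappa^+$ proves accessibility.
\end{proof}

Theorem~\ref{thm:invariance} will show that $U$ identifies morphisms with disjoint images.
The next lemma upgrades this to constancy; its last step follows the end of the proof of Theorem~\ref{thm:ct} in \cite{CT}.

\begin{lemma}
\label{lem:constant}
Let $\K$ be a category with an object that maps to all objects, and with a symmetric relation $\perp$ between parallel morphisms, such that for all objects $A, B$:
\begin{enumerate}
\item[(O1)] if $f \perp g : A \rightrightarrows B$, then $hfe \perp hge'$ for all $h : B \to B'$ and $e, e' : A \rightrightarrows A$;
\item[(O2)] for all $h, k : A \rightrightarrows B$, there are $e, e' : A \rightrightarrows A$ with $he \perp ke'$;
\item[(O3)] $A$ is a directed colimit of copies of $A$, whose injections $u_n : A \to A$ each satisfy $u_n \perp v_n$ for some $v_n$;
\item[(O4)] for each $f : A \to B$, one can write $B$ as a directed colimit of copies of $A$ so that $f$ factors through one of the injections.
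\end{enumerate}
If a finitary functor $U : \K \to \V$ satisfies $Uf = Ug$ whenever $f \perp g$, then it is essentially constant.
\end{lemma}
\begin{proof}
Let $f, g : A \rightrightarrows B$ be arbitrary, and take $u_n, v_n$ as in (O3).
Applying (O2) to $fv_n, gv_n$ and using (O1), we find $e, e'$ with
\[
fu_n \perp fv_n e \perp gv_n e' \perp gu_n.
\]
Thus $Uf \circ Uu_n = Ug \circ Uu_n$ for all $n$, and so $Uf = Ug$.

It follows that $U$ inverts every morphism between isomorphic objects.
In (O4), $U$ therefore inverts all morphisms of the diagram, hence the colimit injections, hence $f$.
Finally, let $A_0$ map to all objects.
The isomorphisms $UA_0 \to UA$ induced by any choice of morphisms $A_0 \to A$ are natural in $A$, because $U$ identifies parallel morphisms.
\end{proof}

\begin{theorem}
\label{thm:constant}
\leavevmode
\begin{enumerate}
\item[(a)] Every finitary functor $U : \Baire_\omega \to \Met$ is essentially constant.
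\item[(b)] If $\V$ is $\lambda$-accessible, every finitary functor $U : \Baire_{\lambda^+} \to \V$ is essentially constant.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $L := \Col_\omega$ in (a), and $L := \Col_{\lambda^+}$ in (b).
For $A = L^I$, regard $L$ as embedded diagonally in $A$, and put
\[
A_a := A|a, \qquad f_s : A \to A \oplus A, \quad f_s(v) := (v \wedge \neg s,\ v \wedge s).
\]
This is an $L$-homotopy between the two injections $i_0, i_1 : A \rightrightarrows A \oplus A$, where (H1) holds by Proposition~\ref{prop:baire}.
Hence $Ui_0 = Ui_1$: in (a) by Theorem~\ref{thm:invariance}(c) and Lemma~\ref{lem:vanish}, and in (b) by Theorem~\ref{thm:invariance}(e).

Let $f \perp g$ mean that $f(1) \wedge g(1) = 0$.
Such a pair has the form $hi_0, hi_1$, so $Uf = Ug$.
We check the hypotheses of Lemma~\ref{lem:constant}.
The object $L$ maps to all others, and (O1) is clear.

For (O2), let $P, Q$ be the images of $h, k$, and write
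\[
P = P_0 \oplus (P \cap Q), \qquad Q = Q_0 \oplus (P \cap Q), \qquad P \cap Q = C_0 \oplus C_1,
\]
where $C_0 \cong C_1 \cong P \cap Q$; this is possible since $L \cong L \oplus L$.
Then $P_0 \oplus C_0 \subseteq P$ and $Q_0 \oplus C_1 \subseteq Q$ are disjoint copies of $A$.

For (O3), $A$ is isomorphic to the sum of countably many copies of itself.
This is the colimit of the finite partial sums, each of which is isomorphic to $A$ and disjoint from the next summand.

For (O4), write $B \cong f(A) \oplus L^J$, and use the objects $f(A) \oplus L^F$ for finite $F \subseteq J$.
\end{proof}

Together with Proposition~\ref{prop:baire}, this proves Theorems~\ref{thm:intro-baire} and~\ref{thm:intro-base}.

\section{Boolean toposes}

Let $\E$ be a Boolean Grothendieck topos, so that each $\Sub(X)$ is a complete Boolean algebra.
Directed colimits in $\E$ commute with finite limits.
Hence $\E_m$ has directed colimits, computed as in $\E$, and a directed cocone in $\E_m$ is a colimit iff the images have join $1$.
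We now show that the obstructions in Theorem~\ref{thm:invariance}(a)--(d) are the only ones for $\E_m$.

\begin{theorem}
\label{thm:topos}
$\E_m$ is finitely concrete over $\V$ iff for every object $X \ne 0$, the algebra $\Sub(X)$ has
\begin{enumerate}
\item[(a)] an atom, when $\V = \Set$;
\item[(b)] a nonzero continuous measure, when $\V = \Hilb$;
\item[(c)] a nonzero continuous submeasure, when $\V = \Met$;
\item[(d)] a complete homomorphism to $C|c$ for some $c \in C^+$, when $\V = \Sh(C)$.
\end{enumerate}
\end{theorem}

Since principal ideals of subobject algebras are subobject algebras, this is Theorem~\ref{thm:intro-topos}.

\begin{proof}
Let $X \ne 0$ and $L := \Sub(X)$.
Let $X_a$ be the subobject $a$ itself, and let $\sigma_s$ be the automorphism of $X + X$ which exchanges the two copies of $s$ and fixes the rest.
Then $f_s := \sigma_s i_0$ is a symmetric $L$-homotopy between the distinct injections $i_0, i_1 : X \rightrightarrows X + X$.
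So necessity follows from Theorem~\ref{thm:invariance}.

For sufficiency, we first associate to each complete Boolean algebra $M$ an object $F(M) \in \V$, functorially with respect to isomorphisms onto principal ideals, such that
\begin{equation}
\label{eq:F}
F(M) = \varinjlim\nolimits_i F(M|a_i) \quad \text{whenever $(a_i)$ is directed with join $1$.}
\end{equation}
In cases (b)--(d), a function $\nu$ on $M|a$ is extended to $M$ as $b \mapsto \nu(b \wedge a)$.

\begin{enumerate}
\item[(a)]
Let $F(M)$ be the set of atoms.
Each atom lies below some $a_i$.

\item[(b)]
Let $F(M)$ be the Hilbert space of half-densities.
It is generated by vectors $\sqrt\mu$, for continuous measures $\mu$ on $M$, with
\[
\bigl\langle \sqrt\mu, \sqrt{\mu'} \bigr\rangle := \int \sqrt{\frac{d\mu}{d\theta} \frac{d\mu'}{d\theta}} \, d\theta,
\]
where $\theta$ is any continuous measure dominating $\mu$ and $\mu'$.
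This is independent of $\theta$, and is positive semidefinite because one $\theta$ can serve for finitely many measures.
Extension induces linear isometries.
The restriction of $\mu$ to $a_i$ gives a vector at distance $\mu(\neg a_i)^{1/2} \to 0$ from $\sqrt\mu$.

\item[(c)]
Let $F(M)$ be the set of continuous submeasures $M \to [0,1]$ with the supremum metric.
It is complete, since uniform limits of continuous submeasures are such.
Extension is isometric, and $|\nu(b) - \nu(b \wedge a_i)| \le \nu(\neg a_i) \to 0$ uniformly in $b$.

\item[(d)]
Let the sections of $F(M)$ over $c$ be the complete homomorphisms $M \to C|c$.
This is a sheaf, since a partition of $c$ decomposes $C|c$ as a product.
Extension from $M|a$ is injective, and its image consists of the sections $\phi$ with $\phi(a) = \phi(1)$.
Any section $\phi$ over $c$ thus lifts to $F(M|a_i)$ over $\phi(a_i)$, and $\bigvee_i \phi(a_i) = c$.
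\end{enumerate}
In each case, \eqref{eq:F} follows.

Let $G$ be the coproduct of a generating set of objects of $\E$, and define
\[
U : \E_m \to \V, \qquad UX := F(\Sub(X \times G)).
\]
Since $(-) \times G$ preserves monomorphisms and joins of subobjects, $U$ is finitary by \eqref{eq:F}.

To see that $U$ is faithful, let $f \ne g : X \rightrightarrows Y$ be monomorphisms.
There is a morphism $h$ from a summand of $G$ to $X$ with $fh \ne gh$.
Let $S \subseteq X \times G$ be the graph of the restriction of $h$ to the complement of the equalizer of $fh$ and $gh$.
Then $S \ne 0$, and its images under $f \times 1$ and $g \times 1$ are disjoint.
By hypothesis, $\Sub(S)$ has an atom, a nonzero continuous measure, a nonzero continuous submeasure (which we scale into $[0,1]$), or a complete homomorphism to a nontrivial $C|c$.
This defines an element or section of $UX$.
Its images under $Uf$ and $Ug$ are nontrivial and concentrated on disjoint subobjects of $Y \times G$, so they differ.
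\end{proof}

\begin{corollary}
\label{cor:hierarchy}
Let $L, C$ be complete Boolean algebras.
\begin{enumerate}
\item[(a)] $\Sh(L)_m$ is finitely concrete over $\Set$, $\Hilb$, or $\Met$ iff $L$ is atomic, a product of measure algebras, or a product of Maharam algebras, respectively.
These three conditions are successively strictly weaker, and the last can fail.
\item[(b)] There is a faithful finitary functor $\Sh(L)_m \to \Sh(C)_m$ iff for each $a \in L^+$, some condition in $C$ forces that there is a filter on $L$ which contains $a$ and is generic over the ground model.
\end{enumerate}
\end{corollary}
\begin{proof}
Every nonzero sheaf has a nonzero subterminal subobject, so the conditions in Theorem~\ref{thm:topos} need only be checked for the algebras $L|a$.
The examples in (a) are the Lebesgue measure algebra, a Maharam algebra which is not a measure algebra \cite{Tal}, and the Cohen algebra.
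(A Maharam algebra has the countable chain condition, so if it is a product of measure algebras, it is itself one.)

For (b), the functor constructed in case (d) takes values in $\Sh(C)_m$, where directed colimits are computed as in $\Sh(C)$.
Complete homomorphisms $L|a \to C|c$ correspond to names for generic filters containing $a$ below the condition $c$.
\end{proof}

\section{Other categories}
\label{sec:other}

\subsection{Hilbert spaces}

From the present point of view, Theorem~\ref{thm:ct} holds because Lebesgue measure has no atoms.

\begin{proof}[Proof of Theorem~\ref{thm:ct}]
Write an infinite-dimensional Hilbert space as $A = L^2([0,1], H)$, and let $L$ be the Lebesgue measure algebra.
Then $A_a := 1_a A$ and $f_s(v) := (1_{\neg s} v, 1_s v)$ define an $L$-homotopy between the injections $A \rightrightarrows A \oplus A$.
By Theorem~\ref{thm:invariance}(a), a finitary set-valued functor identifies any two embeddings with orthogonal images.

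Now apply Lemma~\ref{lem:constant}.
For (O2), recursively choose vectors $u_\alpha \in h(A)$ and $v_\alpha \in k(A)$, for $\alpha < \dim A$, which together form an orthonormal family; at each step there are fewer than $\dim A$ orthogonality constraints.
The other hypotheses are checked as in Theorem~\ref{thm:constant}, with $\ell^2$ as the basic summand.
\end{proof}

\subsection{Injective modules}

Let $R := k\langle x, y\rangle$ be the free algebra over a field $k$.
A right $R$-module is \defn{nonsingular} if no nonzero element has an essential right ideal as annihilator; $R$ itself is nonsingular, being a domain.
Let $\Inj$ be the category of nonzero nonsingular injective modules and embeddings.

We use the following standard facts \cite{Goo}.
Nonsingular modules are closed under direct sums, directed unions, and essential extensions.
A homomorphism into a nonsingular module is determined by its restriction to an essential submodule.
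Each submodule $N$ of a nonsingular injective module has a unique injective hull $E(N)$ inside it; in particular, the intersection of two injective submodules is injective.
Thus directed colimits in $\Inj$ are injective hulls of unions.
This resembles metric completion, but no metric accounts for it:

\begin{corollary}
\label{cor:inj}
Every finitary functor $U : \Inj \to \Met$ is essentially constant.
\end{corollary}
\begin{proof}
If $m \ne 0$ lies in a nonsingular module, there is $r \ne 0$ such that $rR$ meets the annihilator of $m$ trivially, and then $mrR \cong R$.
By Zorn's lemma, every object therefore has the form $A = E(R^{(I)})$.
The right ideal $\bigoplus_{n \ge 0} x^n y R$ is essential, as it contains $ry$ for every $r$.
So $E(R) \cong E(R^{(\omega)})$.

Let $L$ be the regular open algebra of $\{x,y\}^\omega$, a copy of the Cohen algebra.
For $a \in L$, let $J_a$ be the right ideal spanned by the words $w$ whose cylinder $[w]$ is contained in $a$.
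If $a = \bigvee_i a_i$, then $\sum_i J_{a_i}$ is essential in $J_a$.
Indeed, let $0 \ne r \in J_a$ involve the words $w_1, \dotsc, w_n$.
By extending a word $n$ times, we find $u$ such that each $[w_l u]$ lies in some $a_i$, and then $0 \ne ru \in \sum_i J_{a_i}$.

Put $A_a := E(J_a^{(I)}) \subseteq A$.
By the preceding paragraph, (H1) holds, and $A_a = A_{a \wedge \neg s} \oplus A_{a \wedge s}$ for all $a, s$.
So the inclusions $f_s : A = A_{\neg s} \oplus A_s \to A \oplus A$ form an $L$-homotopy between the two injections.
By Theorem~\ref{thm:invariance}(c) and Lemma~\ref{lem:vanish}, $U$ identifies any two embeddings whose images intersect trivially.
The hypotheses of Lemma~\ref{lem:constant} are checked exactly as in Theorem~\ref{thm:constant}, with $E(R)$ as the basic summand and injective hulls of direct sums as sums.
\end{proof}

\subsection{$\sigma$-algebras and complete posets}

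\begin{corollary}
\label{cor:orders}
None of the following is finitely concrete over $\Met$: the category of posets with joins of increasing sequences, the category of posets with directed joins (each with the maps preserving those joins), and the category of $\sigma$-complete Boolean algebras and $\sigma$-homomorphisms.
\end{corollary}
\begin{proof}
Let $L$ be the Cohen algebra.
By Theorem~\ref{thm:invariance}(c) and Lemma~\ref{lem:vanish}, it suffices to find two distinct $L$-homotopic morphisms.
Put $A_a := L|a$, and define $f_s : L \to L \times L$ by $f_s(b) := (b \wedge \neg s, b \wedge s)$.
Then (H2) is clear.
For (H1), a directed set $D$ with join $1$ contains an increasing sequence $(a_n)$ with join $1$, by the countable chain condition.
A cocone $(h_a)_{a \in D}$ in either category of posets then has the unique extension
\[
h(b) := \bigvee\nolimits_n h_{a_n}(b \wedge a_n).
\]
The same formula works in the category of Boolean $\sigma$-rings, whose morphisms preserve $0$, binary meets and countable joins.
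Freely adjoining a unit is a faithful left adjoint from this category to $\sigma$-complete Boolean algebras, so it carries our homotopy to one between distinct morphisms.
\end{proof}

\subsection{Metric spaces and Banach spaces}

Let $\K$ be either the category $\Met_r$ of complete metric spaces of diameter $\le 1$ and isometric embeddings, or the category $\Ban_r$ of Banach spaces and linear isometric embeddings.
In the latter case, ``finite'' will mean finite-dimensional.
We first answer the question from \cite{CT}.

\begin{example}
\label{ex:nonconstant}
There are finitary functors $\K \to \Set$ under which an automorphism of a non-locally compact space acts nontrivially.

Suppose $O(X) \subseteq X^n$ is defined by finitely many strict inequalities on distances or norms.
Let $UX$ be its quotient by the equivalence relation generated by moving each coordinate by less than $1/2$.
Then $U$ is finitary: in a directed colimit, any tuple in $O(X)$, and the intermediate tuples of any finite chain of moves, can be perturbed into the dense union.

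For $\Met_r$, take $O(X) := X$.
If $X$ consists of two copies of a non-locally compact space at distance $1$, then exchanging them acts nontrivially on $UX$.

For $\Ban_r$, let $O(X)$ consist of the pairs with $\|u\|, \|v\| < 1$ and $\|u \pm v\| > 19/10$.
This set is nonempty for the $\ell^1$-sum $X := \ell^2 \oplus_1 \ell^2$.
Given such a pair and $k \in \{1,2\}$, one choice of sign satisfies
\[
\|u_k \pm v_k\| \le \bigl(\|u_k\|^2 + \|v_k\|^2\bigr)^{1/2} \le \|u_k\| + \|v_k\| - \tfrac12 \min(\|u_k\|, \|v_k\|).
\]
Hence $\min(\|u_k\|, \|v_k\|) < 1/5$ for both $k$.
Since $\|u\|, \|v\| > 9/10$, one coordinate of $u$ has norm $< 1/5$ and the other has norm $> 7/10$.
A move cannot change which is which, so exchanging the summands acts nontrivially on $UX$.
\end{example}

However, every such distinction disappears in a single canonical extension, a version of the Hartman--Mycielski construction \cite{HM}.
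For a Banach space $B$, let $B^\sharp := L^1([0,1], B)$ and $* := 0$.
For a metric space $B$, adjoin a point $*$ at distance $1$ from all others, and let $B^\sharp$ be the space of strongly measurable functions $[0,1] \to B \sqcup \{*\}$, modulo null sets, with the $L^1$ metric.
Let $\iota_B : B \to B^\sharp$ be the inclusion of the constant functions.

Call $B$ \defn{finitely injective} if for all finite $F \subseteq F'$, every embedding $F \to B$ extends to $F'$.
Examples are the Urysohn sphere and the Banach spaces of universal disposition \cite{Gur}.

\begin{corollary}
\label{cor:metban}
Let $U : \K \to \Set$ be finitary.
Then $U(\iota_B f) = U(\iota_B g)$ for all $f, g : A \rightrightarrows B$, and $U$ is essentially constant on the full subcategory of finitely injective spaces.
\end{corollary}
\begin{proof}
Extend $f, g$ by $* \mapsto *$, and let $L$ be the Lebesgue measure algebra.
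Let $A^\sharp_a$ consist of the functions equal to $*$ outside $a$.
Let $f_s : A^\sharp \to B^\sharp$ apply $g$ pointwise on $s$, and $f$ elsewhere.
This is an $L$-homotopy, with $f_0 \iota_A = \iota_B f$ and $f_1 \iota_A = \iota_B g$.
The first assertion follows from Theorem~\ref{thm:invariance}(a).

Now let $B$ be finitely injective, $F$ be finite, $f, g : F \rightrightarrows B$, and $z \in UF$.
The two images of $z$ agree in $UB^\sharp$.
As $B^\sharp$ is the directed colimit of its finite subspaces, they agree in $UF'$ for some finite $F' \subseteq B^\sharp$ containing $f(F) \cup g(F)$.
We may embed $F'$ into $B$ while fixing $f(F) \cup g(F)$, so $Uf(z) = Ug(z)$.

Every finite space embeds into $B$, so we obtain a canonical map $\bigsqcup_F UF \to UB$, where $F$ ranges over representatives of the finite spaces.
It is natural in $B$.
Since $U$ is finitary, it is surjective, and it identifies two elements iff they are identified by embeddings into a common finite space.
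This condition does not mention $B$.
So the sets $UB$ are naturally isomorphic to one fixed quotient of $\bigsqcup_F UF$.
\end{proof}

The proof of Theorem~\ref{thm:topos} uses complements in both directions.
We do not know how to characterize finite concreteness over $\Met$ for Grothendieck toposes that are not Boolean.

\end{document}
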